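\documentclass[reprint,amsmath,amssymb,aps,pra,floatfix]{revtex4-2}
\usepackage{booktabs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Suppressing Control-Line Memory in Exchange Gates with Balanced Pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Slow settling of a control line makes each exchange gate depend on the gates before it. Quasi-zero pulses weaken this memory with one negative segment of tuned depth. We prove that, when the settling times are unknown, their worst-case memory is at least of order $(w/T)^2$ for pulses of width $w$ and period $T$. We then introduce balanced pulses, which compensate both before and after the exchange window, use a fixed negative idle pattern, and contain no parameter that depends on the line. With 10~ns segments and the voltage range of a net-zero pulse, they leave at least 8 times less worst-case memory than the best quasi-zero pulse at $T=30$~ns, and at least 44 times less at 40~ns. As $T/w$ grows, explicit balanced pulses reach the memory $\exp[-(\sqrt3\pi^2/4+o(1))T/w]$, uniformly in the number and values of the time constants. No line-independent scheme with these windows and this voltage range has a better exponent, even if it is nonlinear and uses the whole gate sequence. All results are analytical and hold for linear multi-exponential distortions.
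\end{abstract}

\maketitle

\section{Introduction}

Electron spins in semiconductor quantum dots can be coupled by base-band voltage pulses that switch the exchange interaction~\cite{burkard}. In the exchange-only encoding these pulses implement every gate~\cite{divincenzo,andrews}, and such control has reached arrays of 48 spins~\cite{hrl}. Exchange grows roughly exponentially with the barrier voltage. A small tail left by one pulse therefore changes the rotation angle of later pulses, by an amount that depends on the circuit.

One remedy is to measure the line and invert it with a pre-distortion filter~\cite{cryoscope,madzik,duan}. Another is to append segments that empty the modes of a known line model~\cite{hincks}. Song and Deng recently combined such a reset with first-order robustness, by numerically optimizing flux pulses for one- and three-pole models~\cite{song}. Gradient waveforms in magnetic resonance imaging likewise null eddy currents at selected time constants~\cite{aliotta}, in some designs with lobes placed ahead of the excitation~\cite{middione}. These methods take the relevant time constants as input.

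Pulses can also be made less sensitive to a line that is not accurately known. Net-zero pulses have zero area~\cite{rol,negirneac}, and other shapes have been designed against RC transients~\cite{aggarwal}. The closest work to ours is that of Teske \emph{et al.}~\cite{teske}, who found that net-zero exchange pulses over-correct and reduced the depth of the negative segment. At a period of 30~ns, their quasi-zero pulses raised the measured fidelity from $99.66\%$ to $99.93\%$, against $99.96\%$ for a 12-parameter filter. The depth was tuned on the device. To our knowledge, none of these works determines how much memory can be removed for all time constants at once.

In this work, we answer that question at the level of the exact exponent. We derive a floor for all quasi-zero pulses, give short pulses that go well below it at the same period, and prove matching upper and lower bounds on the exponential rate. Our construction uses the strip estimates of sinc quadrature~\cite{stenger}. Our lower bound adapts the duality between bounded high-pass signals and band-limited functions~\cite{logan,donoho}. We report no experiment or simulation.

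Section~\ref{sec:pulses} sets up the model and defines balanced pulses. Section~\ref{sec:performance} compares the resulting gate sets and states the optimal law, and Sec.~\ref{sec:conclusion} discusses limitations. The appendices contain the longer proofs.

\section{Balanced pulses}\label{sec:pulses}

We adopt the step response of Ref.~\cite{teske}, $1-\sum_i c_ie^{-t/\tau_i}$, and measure voltages from the idle point in units of the largest pulse amplitude. A programmed waveform $u$ reaches the gate as
\begin{align}
v(t)&=u(t)-\sum_i c_i\,[u(t)-x_{1/\tau_i}(t)],\\
x_\lambda(t)&=\lambda\int_0^\infty e^{-\lambda s}u(t-s)\,ds .
\end{align}
The number of terms, the times $\tau_i>0$ and the real weights $c_i$ are unknown. We write $C=\sum_i|c_i|$.

Exchange is driven in the windows $W_k=[kT,kT+w]$, and we set $n=T/w\ge2$. A \emph{scheme} is any rule that assigns to each sequence of amplitudes $a_k\in[0,1]$, $k\in\mathbb Z$, a measurable waveform with
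\begin{equation}\label{eq:range}
u=a_k\ \text{on } W_k,\qquad -1\le u\le0\ \text{elsewhere}.
\end{equation}
This is the voltage range of a net-zero pulse. The rule may be nonlinear and may look arbitrarily far back or ahead. We do not let the history alter the window voltage, since that would create memory on an undistorted line. As in Ref.~\cite{teske}, we neglect exchange between the windows. For $c_i\ge0$ and $C\le1$, Eq.~\eqref{eq:range} gives $v\le C$ there, the same bound as for square pulses.

The \emph{memory} of a scheme is
\begin{equation}\label{eq:E}
E=\sup|x_\lambda(kT)-x'_\lambda(kT)| ,
\end{equation}
taken over all $\lambda>0$, all $k$, and all pairs of sequences with $a_k=a'_k$. For such a pair and $0\le t\le w$,
\begin{equation}\label{eq:dv}
(v-v')(kT+t)=\sum_ic_ie^{-t/\tau_i}(x_{1/\tau_i}-x'_{1/\tau_i})(kT).
\end{equation}
Hence $|v-v'|\le CE$ throughout the window, and single-pole lines show that this is sharp. With $J(v)=J_0e^{v/v_0}$, the rotation angles $\theta=\int_{W_k}J\,dt$ of the two sequences obey
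\begin{equation}\label{eq:angle}
|\theta'-\theta|\le\theta\,(e^{CE/v_0}-1).
\end{equation}
The average gate infidelity between the two rotations is at most $(\theta'-\theta)^2/6$, so its bound is quadratic in small $E$. Distortion that does not depend on the history is absorbed in the usual calibration of angle against amplitude.

We build schemes from one pulse shape $p(s)$, where $s$ is the time remaining until the \emph{next} window opens. The shape is supported on $0<s<2T-w$ and equals 1 on its own window, $T-w<s<T$. It may thus occupy the gaps on both sides of that window. In the gap after $W_k$ we play
\begin{equation}\label{eq:scheme}
u\big((k+1)T-s\big)=b(s)+a_kp(s)+a_{k+1}p(s+T),
\end{equation}
for $0<s<T-w$, with the idle pattern
\begin{equation}\label{eq:idle}
b(s)=-\max\{p(s),0\}-\max\{p(s+T),0\}.
\end{equation}
The voltage \eqref{eq:scheme} lies between $-|p(s)|-|p(s+T)|$ and $0$. Equation~\eqref{eq:range} therefore holds if
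\begin{equation}\label{eq:budget}
|p(s)|+|p(s+T)|\le1,\qquad 0<s<T-w,
\end{equation}
and we then call $p$ a \emph{balanced pulse}. The idle pattern runs in every period, whether or not a gate is applied. It lets $p$ have positive side lobes without switching the exchange on, because each such lobe only removes part of a negative voltage.

The idle pattern and the current pulse cancel in Eq.~\eqref{eq:E}, and later pulses have not yet begun. The contributions of earlier pulses form a geometric series with a common sign, so
\begin{equation}\label{eq:m}
E=\sup_{\lambda>0}|m(\lambda)|,\quad
m(\lambda)=\frac{\lambda\int p(s)e^{-\lambda s}ds}{1-e^{-\lambda T}} .
\end{equation}
Suppose that $n$ is an integer and $p=p_j$ on $jw<s<(j+1)w$. With $y=e^{-\lambda w}$,
\begin{equation}\label{eq:poly}
m=\frac{P(y)}{S_n(y)},\quad P=\sum_{j=0}^{2n-2}p_jy^j,\quad S_n=\frac{1-y^n}{1-y}.
\end{equation}
The constraints become $p_{n-1}=1$ and $|p_j|+|p_{j+n}|\le1$ for $0\le j\le n-2$.

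The quasi-zero pulses of Ref.~\cite{teske} follow the window with a delay $t_{\rm zero}$ and a segment of width $w$ and height $-\gamma\le0$. For them $m=(y^{n-1}-\gamma y^{n-2-t_{\rm zero}/w})/S_n$. The limit $y\to1$ gives $1-\gamma\le nE$, and any $0<y<1$ gives $\gamma-y\le ES_n/y^{n-2}$. Adding these eliminates $\gamma$:
\begin{equation}\label{eq:qz}
E_{\rm QZ}\ge\frac{1-y}{n+S_n(y)/y^{n-2}} .
\end{equation}
At $y=1-1/n$ we have $S_n\le n$ and $y^{n-2}\ge1/e$. Every quasi-zero pulse thus has
\begin{equation}\label{eq:floor}
E_{\rm QZ}\ge\frac1{(1+e)n^2}.
\end{equation}
Slow modes need $\gamma$ near 1, while faster modes weight the later, negative segment more heavily and need a smaller $\gamma$. For $n=3$ and $t_{\rm zero}=0$ the best compromise lies between $0.72$ and $0.74$ (Appendix~\ref{app:table}), close to the value $0.7$ found by simulation in Ref.~\cite{teske}.

\section{Balanced gate set performance}\label{sec:performance}

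A gate set is obtained by using Eq.~\eqref{eq:scheme} in any exchange-only gate library. We first keep every segment at $w=10$~ns, so that no faster switching is needed than in Ref.~\cite{teske}. Table~\ref{tab:main} compares eight settings. The new pulses are
\begin{align}
\#3:\ P&=-\tfrac14y+y^2-\tfrac45y^3,\label{eq:p3}\\
\#4:\ P&=(1-25y+90y^2-89y^3+20y^4)/90,\\
\#6:\ P&=-(1+\tfrac14y)\,\mathcal T_5(1-2y)/1020,\\
\#8:\ P&=(1+\tfrac34y)\,\mathcal T_7(1-2y)/19824,\label{eq:p8}
\end{align}
where $\mathcal T_k$ is the Chebyshev polynomial of the first kind. Appendix~\ref{app:table} proves every entry. We do not claim that these short pulses are optimal.

\begin{table}[t]
\centering
\begin{tabular}{clcccc}
\toprule
\# & Pulse & $T$ (ns) & Idle patt. & $E$ & Gain\\
\midrule
1 & Square & 30 & no & $=1/3$ & \\
2 & Quasi-zero & 30 & no & $\ge1/11$ & \\
3 & Balanced & 30 & no & $\le1/50$ & $>4.5$\\
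4 & Balanced & 30 & yes & $\le1/90$ & $>8$\\
\midrule
5 & Quasi-zero & 40 & no & $\ge1/23$ & \\
6 & Balanced & 40 & yes & $\le1/1020$ & $>44$\\
\midrule
7 & Quasi-zero & 50 & no & $\ge1/40$ & \\
8 & Balanced & 50 & yes & $\le1/19824$ & $>490$\\
\bottomrule
\end{tabular}
\caption{Proven worst-case memory for $w=10$~ns. The quasi-zero entries hold for every $\gamma$ and $t_{\rm zero}$. The gain is relative to the best quasi-zero pulse of the same period.}
\label{tab:main}
\end{table}

Setting \#3 needs no idle pattern. It consists of three consecutive segments of relative heights $-4/5$, $1$ and $-1/4$, so most of the compensation comes before the window. Setting \#4 adds two positive lobes. The two segments after $W_k$ then have voltages
\begin{equation}
\frac{-25a_k+20a_{k+1}-20}{90},\qquad\frac{a_k-89a_{k+1}-1}{90}.
\end{equation}
Settings \#6 and \#8 show how quickly the advantage grows with the period.

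The table compares peak voltage errors. To first order, the rotation angle responds to the average over the window, which multiplies $m$ by $(1-y)/\ln(1/y)$. This factor is at most 1, and it exceeds $0.6$ at the points used for the quasi-zero entries. The gains in worst-case first-order angle error are therefore at least $0.6$ times those listed.

An advantage remains if $\gamma$ is tuned to a particular line. Consider the four-pole model of Ref.~\cite{teske}, with $c=(0.1,0.03,0.03,0.03)$ and $\tau=(4,50,200,1000)$~ns, and $t_{\rm zero}=0$ as in their benchmarks. For every $\gamma$, the history can change the voltage at the start of a window by more than $6.9\times10^{-3}$ at 30~ns and $9.6\times10^{-4}$ at 40~ns. Settings \#4 and \#6 keep the change below $1.14\times10^{-3}$ and $1.3\times10^{-4}$. They are better by factors of more than 6 and 7, without using any of the eight line parameters.

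Our main result identifies the limit of this approach.

\begin{theorem}\label{thm:main}
Let $E_*(n)$ be the infimum of the memory over all schemes with $T/w=n$. Then
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\frac{-\ln E_*(n)}{n}=\kappa,\qquad\kappa=\frac{\sqrt3\,\pi^2}{4}\approx4.27 .
\end{equation}
For each $\epsilon>0$ and all large $n$, an explicit balanced pulse with $O(n)$ rectangular segments has $E\le e^{-(\kappa-\epsilon)n}$.

The same limit holds if $E$ is replaced by the worst angle difference $|\theta-\theta'|$ over single-pole lines of arbitrary time constant, with $0<c\le1$, $v_0$ and $J_0w$ fixed.
\end{theorem}

Appendix~\ref{app:upper} constructs the pulses. Their sign alternates at the times $s=\Lambda\sech(jh)$, with $\Lambda\approx2T$ and $h\approx2/(\sqrt3n)$, under an envelope that peaks at the window. Appendix~\ref{app:lower} proves the converse. The period needed for a small memory $E$ thus falls from at least order $wE^{-1/2}$ for quasi-zero pulses to $(w/\kappa)\ln(1/E)$, which is asymptotically optimal.

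Two hardware restrictions have very different costs (Appendix~\ref{app:restricted}). If the idle pattern is forbidden, every scheme of the form \eqref{eq:scheme} has
\begin{equation}\label{eq:static}
E\ge\frac{1}{133\,n^3},
\end{equation}
and $E\le8/n^3$ is attainable for $n\ge3$. The idle pattern is therefore what makes exponential suppression possible in this family. Deep negative voltages are not required. If the gaps are limited to $-B\le u\le0$ for any $0<B\le1$, a balanced pulse still achieves
\begin{equation}\label{eq:depth}
E\le\binom{2M}{M}^{-1},\qquad M=\Big\lfloor\frac{B(n-1)}{6}\Big\rfloor .
\end{equation}

\section{Conclusion}\label{sec:conclusion}

Balanced pulses suppress the memory of every multi-exponential line without any knowledge of its poles. They improve on all quasi-zero pulses at the periods in current use, replace a quadratic floor by exponential decay, and attain the best possible exponent.

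These are statements about the line model, and they do not predict a benchmarking fidelity. Charge and hyperfine noise remain, and reflections, ringing and nonlinear charge dynamics are not covered. The depths that worked best on the device of Ref.~\cite{teske} were $0.25$ to $0.55$, below the simulated optimum, so a hardware test is needed. Setting \#3 is the simplest one to try.

The other settings require the idle pattern to run before and during the circuit, and we have not modeled its effect on dissipation or readout. Finite resolution also matters, since an error $\delta$ in the programmed waveform can raise $E$ by up to $2\delta$. The asymptotic pulses use segments shorter than $w$. The exact exponents for a fixed sampling grid and for $B<1$ remain open.

The voltage bounds use nothing about the qubit. They apply equally to the exchange pulses of two-qubit gates and of other spin encodings that share a common clock.

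\appendix

\section{Bounds for the short pulses}\label{app:table}

For a square pulse, $m=y^{n-1}/S_n$ increases to $1/n$ as $y\to1$. Settings \#2, \#5 and \#7 follow from Eq.~\eqref{eq:qz} at $y=1/3$, $1/2$ and $3/5$.

For $n=3$, $t_{\rm zero}=0$ and $\gamma=8/11$, the positive part of $m$ is at most $1/11$. The quadratic $0.093S_3-y(8/11-y)$ has negative discriminant, so $E\le0.093$. The two inequalities before Eq.~\eqref{eq:qz}, with $y=1/3$, then confine the best $\gamma$ to $(0.72,0.74)$.

For setting \#3,
\begin{align*}
S_3+50P&=(1-y)(1-11y+40y^2)+y/2,\\
S_3-50P&=(y-0.64)^2(40y+2.2)\\&\quad+0.09888-0.068y .
\end{align*}
For setting \#4,
\begin{align*}
S_3+90P&=(1-y)\big[(y-0.175)^2(62-20y)\\&\qquad\qquad+0.10125+0.3125y\big],\\
S_3-90P&=y\big[(y-0.64)^2(63.4-20y)\\&\qquad+0.03136+0.344y\big].
\end{align*}
All four expressions are nonnegative on $[0,1]$, which proves both entries.

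For settings \#6 and \#8, the bounds follow from $|\mathcal T_k|\le1$ and $1+y\le S_n$. Their coefficients $(p_0,p_1,\dots)$ are
\begin{align*}
&(-4,\,199,\,-1550,\,4080,\,-4000,\,768,\,512)/4080,\\
&(4,\,-389,\,5978,\,-32928,\,79296,\\
&\qquad-77056,\,-3584,\,53248,\,-24576)/79296 .
\end{align*}
The constraints after Eq.~\eqref{eq:poly} hold by inspection for all four pulses.

For the four-pole line, put $y_i=e^{-w/\tau_i}$. A quasi-zero pulse played $k$ periods earlier shifts the voltage at the start of the window by
\[
\nu_k=\sum_ic_i(1-y_i)(y_i-\gamma)y_i^{nk-2}.
\]
The spread over histories is at least $|\nu_1|+|\sum_{k\ge2}\nu_k|$. In units of $10^{-3}$, with coefficients rounded to the last digit, this is
\begin{align*}
n=3:\quad&|5.880-13.674\gamma|+|22.222-23.724\gamma|,\\
n=4:\quad&|4.584-5.880\gamma|+|15.221-16.123\gamma| .
\end{align*}
Each is smallest where its second, steeper term vanishes, and there it exceeds $6.9$ or $0.96$, respectively. For a balanced pulse the spread is at most $\sum_i|c_i\,m(1/\tau_i)|$. In setting \#4 the four values of $|m|$ are below $(5.1,4.5,6.2,10.1)\times10^{-3}$, giving less than $1.14\times10^{-3}$. In setting \#6, the bound $|m|\le(1+y/4)/(1020S_4)$ gives less than $1.3\times10^{-4}$.

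\section{Pulses attaining the exponent}\label{app:upper}

Set $w=1$ and $T=n$, and fix $0<\epsilon\le1$. Implied constants may depend on $\epsilon$.

\emph{Switching times.} For $n<\Lambda\le2n-1$, let
\[
z_0=\arccosh\frac\Lambda n,\qquad h=\arccosh\frac\Lambda{n-1}-z_0 .
\]
For $\Lambda=\rho n$ with $\rho$ in a compact subset of $(1,2]$, the mean value theorem gives $nh=(1+o(1))\rho/\sqrt{\rho^2-1}$. Hence
\[
z_0/h=(1+o(1))\,n\sqrt{1-\rho^{-2}}\,\arccosh\rho .
\]
The function of $\rho$ on the right is strictly increasing, and $z_0/h$ is continuous in $\Lambda$. For any fixed $0<\delta<1$ and large $n$, the ratio therefore takes an integer value on $(2-\delta)n\le\Lambda\le2n-1$. Choose the largest $\Lambda\le2n-1$ for which it is an integer, and call that integer $j_*$. Then
\begin{equation}\label{eq:h}
\Lambda/n\to2,\qquad nh\to2/\sqrt3 .
\end{equation}
Put $s(z)=\Lambda\sech z$. For $j\ge0$, segment $j$ is the interval from $s((j+1)h)$ to $s(jh)$. Segment $j_*$ is exactly the window, and every segment has length at most $\Lambda h/2=O(1)$.

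\emph{Amplitudes.} Let $\mu_j=s((j+\frac12)h)$, $\mu=\mu_{j_*}$ and $q=\lceil\epsilon n\rceil$. Define
\[
\beta(s)=\frac{s-\mu}{s+\mu},\qquad\Omega(s)=[1-\beta(s)^2]^q .
\]
We set $p=(-1)^{j-j_*}\Omega(\mu_j)$ on segment $j$, and $p=0$ for $s>\Lambda$. In particular, $p=1$ on the window.

By Eq.~\eqref{eq:h}, $|\mu_{j_*\pm1}-\mu|\to1$. Since $\beta$ is monotone, $|\beta(\mu_j)|\ge1/(3n)$ for all $j\ne j_*$ and large $n$. Thus $|p|\le1-1/(9n^2)$ outside the window.

For $0<s<n-1$, either $s\le n/2$ or $s+n\ge3n/2$. On the corresponding segment $|\beta|\ge1/5-o(1)$. One of $|p(s)|$ and $|p(s+n)|$ is therefore at most $(35/36)^q$, which is below $1/(9n^2)$ for large $n$. This proves Eq.~\eqref{eq:budget}.

\emph{Memory.} Let $g(z)=e^{-\lambda s(z)}$ and
\[
H(z)=\Omega(s(z))\,[g(z+h/2)-g(z-h/2)].
\]
Integrating segment by segment and using that $H$ is odd,
\begin{equation}\label{eq:sum}
\lambda\!\int\! p\,e^{-\lambda s}ds=\frac{(-1)^{j_*}}2\sum_{j\in\mathbb Z}(-1)^jH\big((j+\tfrac12)h\big).
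\end{equation}
In the strip $|\mathrm{Im}\,z|<\pi/2$ we have $\mathrm{Re}\,s(z)>0$. So $H$ is analytic there, and it decays exponentially along every closed substrip. Apply the residue theorem to $H(z)/\cos(\pi z/h)$ between the lines $\mathrm{Im}\,z=\pm\varphi$, with $0<\varphi<\pi/2$. The reciprocal cosine has residues $(-1)^{j+1}h/\pi$, and $|\cos(\pi z/h)|\ge\sinh(\pi\varphi/h)$ on these lines. Equation~\eqref{eq:sum} then gives
\begin{equation}\label{eq:res}
|m(\lambda)|\le\frac{\int_{\mathbb R}|H(r+i\varphi)|\,dr}{2h\sinh(\pi\varphi/h)\,(1-e^{-\lambda n})} .
\end{equation}

On $z=r+i\varphi$ we have $|\cosh z|^2=\sinh^2r+\cos^2\varphi$ and $|\sinh z|\le\cosh r$. It follows that
\[
|s'(z)|\le\frac{\mathrm{Re}\,s(z)}{\cos\varphi},\qquad|s(z)|\le\frac{\Lambda}{\cos\varphi\,\cosh r}.
\]
Also $\lambda e^{-\lambda t}/(1-e^{-\lambda n})\le1/t+1/n$ for $t>0$. Taking $t=\mathrm{Re}\,s$ and using $\Lambda<2n$ yields
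\[
\frac{|g'(z)|}{1-e^{-\lambda n}}\le\frac{1+\mathrm{Re}\,s/n}{\cos\varphi}\le\frac3{\cos^2\varphi}.
\]
In the right half-plane, $|1-\beta^2|$ is at most $2$ and also at most $4|s|/\mu$. Hence
\[
\int_{\mathbb R}|\Omega(s(r+i\varphi))|\,dr\le\frac{2^{q+1}\pi\Lambda}{\mu\cos\varphi}.
\]
The bracket in $H$ is at most $h\sup|g'|$ on this line. Equation~\eqref{eq:res} now gives, for every $\lambda>0$,
\begin{equation}
|m(\lambda)|\le\frac{3\pi\,2^q\,\Lambda/\mu}{\cos^3\varphi\,\sinh(\pi\varphi/h)} .
\end{equation}
With $\varphi=\pi/2-h$, the right side is $O(n^3)\,2^qe^{-\pi^2/(2h)}$. By Eq.~\eqref{eq:h}, this is $e^{-(\kappa-\epsilon\ln2+o(1))n}$.

\emph{Truncation.} Delete the segments with $4\mu_j/\mu<e^{-5/\epsilon}$. Their amplitudes are at most $e^{-5n}$. They lie in $(0,n)$, where the weight in Eq.~\eqref{eq:m} integrates to 1, so $m$ changes by at most $e^{-5n}$. The remaining segments have $jh=O(1)$, so there are $O(n)$ of them. Since $5>\kappa$ and $\ln2<1$, we obtain $E\le e^{-(\kappa-\epsilon)n}$ for large $n$. Equation~\eqref{eq:angle} transfers this exponent to the angle.

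\section{Lower bound for all schemes}\label{app:lower}

Again set $w=1$. Fix any scheme. Compare the sequence with all $a_k=1$ to the sequence that differs from it only by $a'_0=0$, and write $X_\lambda=x_\lambda-x'_\lambda$. We will use only the hypothesis
\begin{equation}\label{eq:hyp}
|X_\lambda(\pm n)|\le E'(1+\lambda)\quad\text{for all }\lambda>0 .
\end{equation}
It holds with $E'=E$. It also holds with $E'$ a constant multiple of the worst angle difference. Indeed, on a single-pole line with $0<c\le1$ we have $v,v'\ge-1$, and Eq.~\eqref{eq:dv} has a fixed sign. In the windows $W_{\pm1}$, therefore,
\[
|\theta-\theta'|\ge\frac{cJ_0e^{-1/v_0}}{v_0}\,|X_\lambda(\pm n)|\,\frac{1-e^{-\lambda}}{\lambda},
\]
and $(1-e^{-\lambda})/\lambda\ge1/(1+\lambda)$.

\emph{Reduction to one waveform.} Let $p(s)=(u-u')(n-s)$ for $0<s<2n-1$. Then $|p|\le1$, and $p=1$ on $(n-1,n)$. Write $\hat p(\lambda)=\int pe^{-\lambda s}ds$. Because $u=u'$ on $W_{-1}$,
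\[
X_\lambda(n)=e^{-2\lambda n}X_\lambda(-n)+\lambda\hat p(\lambda).
\]
Thus $\lambda|\hat p(\lambda)|\le2E'(1+\lambda)$. On the line $\mathrm{Re}\,\zeta=1/2$, define
\[
K(\zeta)=\int\frac{p(s)\,ds}{s+1-\zeta}=\int_0^\infty e^{-\lambda(1-\zeta)}\hat p(\lambda)\,d\lambda .
\]
Using $|e^{i\lambda\eta}-1|\le\lambda|\eta|$, we find
\[
|K(\tfrac12+i\eta)-K(\tfrac12)|\le12E'|\eta| .
\]
Let $f$ be analytic in $\mathrm{Re}\,\zeta>0$, with $|f(\zeta)|\le F|1+\zeta/2n|^{-3}$. Cauchy's formula gives
\[
\int p(s)f(s+1)\,ds=\frac1{2\pi}\int_{\mathbb R}(fK)(\tfrac12+i\eta)\,d\eta .
\]
The integral of $f$ alone along this line vanishes, so we may subtract $K(\frac12)$. Since $\int_{\mathbb R}|\eta|(1+\eta^2/4n^2)^{-3/2}d\eta=8n^2$,
\begin{equation}\label{eq:dual}
\Big|\int p(s)f(s+1)\,ds\Big|\le16n^2FE' .
\end{equation}

\emph{A concentrated kernel.} Fix $\pi<\sigma<3\pi$, put $\xi_0=\pi/(2\sigma)$, and let
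\[
G(\xi)=\frac{\cos\sigma\xi}{\xi_0^2-\xi^2}=\frac1{2\xi_0}\int_{-\sigma}^{\sigma}\cos(\xi_0t)\,e^{it\xi}dt .
\]
This function is even and entire, and $|G(\xi)|\le G(0)e^{\sigma|\mathrm{Im}\,\xi|}$. On the real line it is integrable, and its Fourier transform vanishes at all frequencies $|t|\ge\sigma$.

The square wave $\sgn\cos\sigma\xi$ contains only such frequencies, and its Fourier series converges boundedly. It is therefore orthogonal to $G$, which means that
\[
\int_{|\xi|<\xi_0}|G|=\int_{|\xi|>\xi_0}|G| .
\]
Now $G>0$ for $|\xi|<3\xi_0$, and $\xi_0<\frac12<3\xi_0$. Consequently
\begin{equation}\label{eq:D}
D=\int_{|\xi|<1/2}G-\int_{|\xi|>1/2}|G|>0 .
\end{equation}

\emph{The test function.} The map $\zeta=2n\sech z$ sends the strip $|\mathrm{Im}\,z|<\pi/2$ onto the right half-plane and identifies only $z$ with $-z$. Every even analytic function of $z$ is thus analytic in $\zeta$. The window $n<\zeta<n+1$ corresponds to an interval of positive $z$ with center $z_c\to\arccosh2$ and length $h$, where $nh\to2/\sqrt3$. Define
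\[
f(\zeta)=\Big(1+\frac\zeta{2n}\Big)^{-3}\Big[G\Big(\frac{z-z_c}h\Big)+G\Big(\frac{z+z_c}h\Big)\Big].
\]
Equation~\eqref{eq:dual} applies with $F=2G(0)e^{\sigma\pi/(2h)}$.

For $1<\zeta<2n$ take $z>0$. The second term in $f$ is $O(h^2)$ and contributes $O(1/n)$ to the integral in Eq.~\eqref{eq:dual}. In the first term substitute $z=z_c+h\xi$. This multiplies $G(\xi)$ by the weight
\[
2nh\,\frac{\sech z\,\tanh z}{(1+\sech z)^3}
\]
on a range of $\xi$ that exhausts the real line. The weight is nonnegative and uniformly bounded, and it tends pointwise to $8/27$.

We have $p=1$ for $|\xi|<1/2$ and $|p|\le1$ elsewhere. By dominated convergence, the integral is at least $8D/27-o(1)$, uniformly in the scheme. For large $n$, therefore,
\begin{equation}
E'\ge\frac{D}{128\,G(0)\,n^2}\,e^{-\sigma\pi/(2h)} .
\end{equation}
Here $\sigma\pi/(2h)=(\sqrt3\pi\sigma/4+o(1))n$. Letting $n\to\infty$ and then $\sigma\downarrow\pi$ completes the proof of Theorem~\ref{thm:main}.

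\section{Restricted compensation}\label{app:restricted}

\emph{No idle pattern.} If $b=0$, Eq.~\eqref{eq:range} forces $p\le0$ outside the window. Put $Y=e^{-s/T}$, and let $Y_1=e^{-1}$ and $Y_2=e^{-1+1/n}$ be its values at the edges of the window. The function $f=Y(Y-Y_1)(Y_2-Y)$ is positive in the window and negative outside it. Hence
\[
\int pf\,ds\ge\frac{T(Y_2-Y_1)^3}{6}\ge\frac{T}{6e^3n^3}.
\]
Equation~\eqref{eq:m} gives $|\int pY^kds|\le ET/k$. For $n\ge2$, then,
\[
\int pf\,ds\le ET\Big(\frac13+\frac{Y_1+Y_2}2+Y_1Y_2\Big)\le1.1\,ET,
\]
which proves Eq.~\eqref{eq:static}.

Conversely, three consecutive segments of heights $-\frac12,1,-\frac12$ give $|m|=y^{n-2}(1-y)^2/(2S_n)$. For $n\ge3$ we have $S_n\ge ny^{(n-1)/2}$ and $y^{(n-3)/2}(1-y)^2\le16/(n+1)^2$. Thus $E\le8/n^3$.

\emph{Limited depth.} Let $\chi$ be the indicator of the window and $\ell_0=3w/B$. Take $p$ to be the uniform average, over $\ell_0\le\ell\le2\ell_0$, of
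\[
p_\ell(s)=\binom{2M}M^{-1}\sum_{j=-M}^M(-1)^j\binom{2M}{M+j}\chi(s-j\ell).
\]
Since $\ell>w$ and $M\ell\le T-w$, each $p_\ell$ equals 1 on the window and has the allowed support. Its value of $|m|$ is
\[
\frac{1-e^{-\lambda w}}{1-e^{-\lambda T}}\,e^{-\lambda(T-w-M\ell)}\,(1-e^{-\lambda\ell})^{2M}\binom{2M}M^{-1},
\]
so the average satisfies Eq.~\eqref{eq:depth}.

A point outside the window is covered by copy $j$ for a set of $\ell$ of length at most $w/|j|$. If $j_0$ is the smallest $|j|$ that occurs, every other one obeys $|j|\ell_0\le2j_0\ell_0+w$, and so $|j|\le2j_0$. All of them have the same sign. Outside the window, therefore,
\[
|p|\le\frac w{\ell_0}\sum_{j=j_0}^{2j_0}\frac1j\le\frac{3w}{2\ell_0}=\frac B2 .
\]
Equations~\eqref{eq:scheme} and \eqref{eq:idle} then give $-B\le u\le0$ in the gaps.

\end{document}
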